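\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}

\title{A Short Proof of the Eigenvalue Gap Theorem for Integer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can the distance between two eigenvalues of an $N\times N$ integer matrix of height $h$ be without vanishing?

Abrams, Landau, Pommersheim and Srivastava showed that it can be as small as $h^{-N^2/16+o(N^2)}$, even for non-negative matrices and conjugate real eigenvalues. We prove their theorem, in its exact form, by writing down an eigenvector. No determinant is computed, no root separation bound is quoted, and one construction serves every $h\ge2$.

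The same argument improves their bound for $0$-$1$ matrices from $2^{-N^2/64+o(N^2)}$ to $2^{-N^2/32+O(N)}$.
\end{abstract}

\section{Introduction}

This note concerns the following problem:
\begin{quote}
Find the least distance $g(N,h)$ that occurs between two unequal eigenvalues of an $N\times N$ matrix whose entries are integers of absolute value at most $h$.
\end{quote}
Abrams, Landau, Pommersheim and Srivastava \cite{ALPS} proved that
\begin{equation}\label{eqn:result}
g(N,h)\le h^{-N^2/16+o(N^2)}.
\end{equation}
We give a simpler proof of the theorem behind this bound. It uses only Eisenstein's criterion and the intermediate value theorem.

\subsection{Background}

Mahler's root separation inequality \cite{Mahler} gives $g(N,h)\ge (Nh)^{-O(N^2)}$. Before \cite{ALPS}, the smallest known gaps were of order $h^{-(N-2)}$ and came from tridiagonal matrices studied by Wilkinson \cite{Wilkinson} and by Parlett and Lu \cite{PL}. The quadratic exponent in \eqref{eqn:result} comes from the following statement, in which $\chi(B)$ denotes the characteristic polynomial of $B$.

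\begin{theorem}[{\cite[Theorem 1.1]{ALPS}}]\label{thm:main}
Let $n\ge1$ be odd and let $h\ge2$ be an integer. Some $(2n+1)\times(2n+1)$ matrix $B$ with entries in $\{0,1,\dots,h\}$ has two distinct real eigenvalues at distance at most
\[
h^{-(n+3)(n-3)/4},
\]
both of which are roots of one factor of $\chi(B)$ that has degree $n+1$ and is irreducible over $\Z$.
\end{theorem}

The proof in \cite{ALPS} introduces a family of Hessenberg matrices and expands their determinants. It then places three entries so as to produce one of Mignotte's polynomials \cite{Mignotte}, in one way for $h=2$ and in another for $h>2$, and quotes Mignotte's estimate for the distance between the roots. We know of no other proof. M\'erai and Shparlinski \cite{MS} later used the same family to improve the count of distinct eigenvalues given in \cite{ALPS}.

Our argument also covers $0$-$1$ matrices. The first sentence of the next theorem is \cite[Corollary 1.2]{ALPS}, and the second asymptotically doubles its exponent.

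\begin{theorem}\label{thm:01}
For odd $n\ge1$, some $(4n+2)\times(4n+2)$ matrix $B$ with entries in $\{0,1\}$ has two distinct real eigenvalues at distance at most $2^{-(n+3)(n-3)/4}$, both roots of one irreducible factor of $\chi(B)$ of degree $2n+2$. For $n\ge3$ the distance can be made less than $2^{-(n+2)(n-3)/2}$.
\end{theorem}

\subsection{Motivation}

An algorithm that tells the eigenvalues of an integer matrix apart numerically needs about $\log(1/g(N,h))$ bits of precision in the worst case; see \cite{ALPS,DKRS}. The irreducibility in Theorem \ref{thm:main} means that factoring $\chi(B)$ does not separate the close pair. The theorem is thus a basic limitation on such algorithms, and it is useful to have a proof that can be checked at a glance.

\subsection{Approach}

Suppose that a list $v$ of real numbers, not all zero, has the property that $\lambda$ times each entry is a combination of the entries with coefficients in $\{0,\dots,h\}$. These coefficients form a matrix $B$ with $Bv=\lambda v$, so the minimal polynomial of $\lambda$ divides $\chi(B)$. It is therefore enough to find a short list for a number $\lambda$ that has a very close conjugate. We take $\lambda$ to be a root of a Mignotte polynomial. After extracting a square root, its equation has only three terms, and the list can be made of geometric progressions.

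The use of Mignotte's polynomials, and of chains of weights $1$ and $h$ to produce their large coefficients, is due to \cite{ALPS}. Lemma \ref{lem:roots} is a crude form of Mignotte's estimate. Reading a matrix off a list is the classical device for recognizing algebraic integers, and Lind \cite{Lind} used a non-negative version of it to realize Perron numbers. Repeating an entry in order to lower a coefficient is a form of state splitting \cite[\S2.4]{LM}, as is the double cover in \cite{ALPS}. What we add is the particular list, which removes the determinant and the cases in $h$. It also accommodates a larger Mignotte parameter, for which the crude estimate is enough.

\section{A Pair of Roots}

\begin{lemma}\label{lem:roots}
For integers $k,a\ge2$, the polynomial
\[
p(t)=t^{2k}-2(at+1)^2
\]
is irreducible over $\Z$ and has two distinct real roots at distance less than $(2/a)^{k+1}$.
\end{lemma}

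\begin{proof}
Eisenstein's criterion applies at the prime $2$. Since $p(-2/a)<0$, $p(-1/a)>0$ and $p(0)<0$, the interval $(-2/a,0)$ contains a root on each side of $-1/a$. Each of these satisfies $|at+1|=|t|^k/\sqrt2<(2/a)^k$, so its distance from $-1/a$ is less than $\frac12(2/a)^{k+1}$.
\end{proof}

Let $\lambda$ be one of these roots. Taking square roots in $p(\lambda)=0$, we find $z\in\{\sqrt2,-\sqrt2\}$ with
\begin{equation}\label{eqn:root}
\lambda^k=z(1+a\lambda),\qquad\text{and hence}\qquad z\lambda^k=2(1+a\lambda).
\end{equation}

\section{Explicit Matrices from an Eigenvector}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=1$, the adjacency matrix of the path on three vertices has characteristic polynomial $t(t^2-2)$, and $2\sqrt2<h^2$. So let $n=2k-1$ with $k\ge2$, and put $a=h^{k-1}$. The polynomial $p$ of Lemma \ref{lem:roots} has degree $n+1$, and its two roots are at distance less than
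\[
(2/a)^{k+1}\le h^{-(k-2)(k+1)}=h^{-(n+3)(n-3)/4}.
\]
As $p$ is monic and irreducible, it divides $\chi(B)$ for every integer matrix $B$ that has $\lambda$ as an eigenvalue. It remains to find such a $B$ of the required size and height.

Write down the powers $1,\lambda,\dots,\lambda^{k-1}$, and then multiply by $h/\lambda$ a further $k-2$ times:
\[
u=\bigl(\,1,\ \lambda,\ \dots,\ \lambda^{k-2},\ \boxed{\lambda^{k-1}},\ h\lambda^{k-2},\ h^2\lambda^{k-3},\ \dots,\ h^{k-2}\lambda\,\bigr).
\]
The last entry is $w=h^{k-2}\lambda$ (the boxed entry if $k=2$), and $a\lambda=hw$. Our eigenvector is
\[
v=(u,\ zu,\ w,\ w,\ w),
\]
which has $2(2k-2)+3=2n+1$ entries. Multiply each of them by $\lambda$.
\begin{itemize}
\item In $u$ or in $zu$, an entry to the left of the box becomes its right neighbor, and an entry to the right of the box becomes $h$ times its left neighbor.
\item By \eqref{eqn:root}, the two boxed entries become
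\[
\lambda\cdot\lambda^{k-1}=z+h\cdot zw,\qquad\qquad
\lambda\cdot z\lambda^{k-1}=2\cdot1+h\cdot w+h\cdot w,
\]
where the two terms $h\cdot w$ use two different copies of $w$ in $v$.
\item For the three appended copies of $w$, reuse the expression given for the last entry of $u$.
\end{itemize}
In every case the result is a combination of the entries of $v$ with coefficients in $\{0,1,2,h\}$. These coefficients are the rows of a matrix $B$ with $Bv=\lambda v$, and $v\ne0$.
\end{proof}

\subsection*{An example.}

For $n=5$ the rules above give the following, with dots standing for zeros:
\[
B=\begin{pmatrix}
\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot&h&\cdot&\cdot&\cdot\\
\cdot&\cdot&h&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
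\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&\cdot&h&\cdot&\cdot&\cdot&\cdot&h&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&h&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&h&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&h&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&h&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{pmatrix},
\qquad
v=\begin{pmatrix}
1\\ \lambda\\ \lambda^2\\ h\lambda\\ z\\ z\lambda\\ z\lambda^2\\ zh\lambda\\ h\lambda\\ h\lambda\\ h\lambda
\end{pmatrix}.
\]
Here $\lambda$ is a root of $t^6-2(h^2t+1)^2$.

\begin{remark}
The last two entries of $v$ are only padding. For $n\ge3$ the proof therefore works in dimension $2n-1$, and it gives a gap less than $(2/h)^{(n+3)/2}\,h^{-(n+3)(n-3)/4}$.
\end{remark}

\begin{remark}
The matrices in the arXiv version of \cite{ALPS} miss the exact statement of Theorem \ref{thm:main} in three small ways, none of which affects \eqref{eqn:result}. For $h=2$ the irreducible factor has degree $n+3$. For $h=3$ one entry equals $4$. For $h>2$ the parameter is $a=h^{k-2}$, and since the two roots in Lemma \ref{lem:roots} are at distance asymptotic to $\sqrt2\,a^{-k-1}$ as $a\to\infty$, a factor of about $\sqrt2$ is lost. The proof above settles these points too.
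\end{remark}

\subsection*{Matrices of zeros and ones.}

To obtain a $0$-$1$ matrix we need $\lambda$ times each entry of $v$ to be a sum of entries in different positions. A few more repetitions achieve this.

\begin{proof}[Proof of Theorem \ref{thm:01}]
For $n=1$, take $\lambda=2^{1/4}$ and $v=(1,\lambda,\lambda^2,\lambda^3,1,1)$, and use $\lambda\cdot\lambda^3=1+1$. The factor is $t^4-2$, whose real roots are at distance $2^{5/4}<4$.

For $n\ge3$, put $k=n+1$, $j=(n-1)/2$ and $a=2^j$. Lemma \ref{lem:roots} gives an irreducible $p$ of degree $2n+2$ with two real roots at distance less than
\[
2^{-(j-1)(k+1)}=2^{-(n+2)(n-3)/2}\le 2^{-(n+3)(n-3)/4}.
\]
Take $\lambda$ and $z$ as in \eqref{eqn:root}. Let $y_i=2^i\lambda^{j-i}$ for $0\le i<j$, and let $w=y_{j-1}$, so that $a\lambda=2w$. Let $u$ consist of $1,\lambda,\dots,\lambda^{k-1}$, a second copy of $y_0=\lambda^j$, and two copies of each of $y_1,\dots,y_{j-1}$. Then $u$ has $k+2j-1=2n-1$ entries, and $v=(u,zu,1,1,w,w)$ has $4n+2$. The identities
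\[
\lambda\cdot\lambda^i=\lambda^{i+1}\quad(0\le i\le k-2),\qquad\qquad
\lambda\cdot y_i=y_{i-1}+y_{i-1}\quad(1\le i<j),
\]
their multiples by $z$, and
\[
\lambda\cdot\lambda^{k-1}=z+zw+zw,\qquad\qquad
\lambda\cdot z\lambda^{k-1}=1+1+w+w+w+w
\]
express $\lambda$ times each entry of $v$ as a sum of entries in different positions. Hence $Bv=\lambda v$ for a $0$-$1$ matrix $B$, and $p$ divides $\chi(B)$.
\end{proof}

\section{Questions}

The construction leaves the constant $1/16$ in \eqref{eqn:result} unchanged. It also uses about twice as many coordinates as the degree of $\lambda$. This suggests two questions.

\begin{enumerate}
\item Can the conclusion of Theorem \ref{thm:main} be reached in dimension $n+1$, perhaps with negative entries allowed? The whole characteristic polynomial would then be irreducible, and $1/16$ would become $1/4$.
\item What is the largest $c$ for which $N\times N$ matrices of zeros and ones can have gaps as small as $2^{-cN^2+o(N^2)}$? Theorem \ref{thm:01} shows that $c=1/32$ is attainable.
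\end{enumerate}

\end{document}
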